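\documentclass[preprint,aps,prl]{revtex4-2}
\usepackage{amsmath}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Method for Measuring the Signed Relative Phase and the Winding Number
of a Superconducting Gap with Polarized Neutrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a superconducting gap is complex, which way does its phase turn around
the Fermi surface? Phonon linewidths give the cosine of the relative phase
$\Delta\phi$ between two Fermi-surface points. In a centrosymmetric crystal
no unpolarized neutron measurement can give its sign. We show that the sign
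is contained in the \emph{intensity} of the same phonon, which changes by an
amount proportional to $\sin\Delta\phi$ when the neutron spin is reversed.
The coefficient keeps one sign at all phonon energies and temperatures, for
unequal gaps, and in the presence of quasiparticle damping. The winding
number of the gap, with its handedness, then follows from a finite set of
intensity comparisons, and no linewidth has to be resolved. Near $T_c$ the
intensity asymmetry, frequency and width of one phonon of any energy give the
complex product of the two gaps in closed form. The method needs normal-state
matrix elements (for the winding number, only their signs) and a sample in
which one time-reversed domain predominates.
\end{abstract}

\maketitle

The phase of the superconducting gap records how the pairing interaction acts
between different parts of the Fermi surface. A repulsive interaction favors
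a change of sign, and two competing pairing channels can produce a complex
gap which breaks time-reversal symmetry. Complex gaps have been proposed for
several layered, heavy-fermion and iron-based
materials~\cite{Kallin,Grinenko}. Their phase may wind around the Fermi
surface, as in a $d+id'$ state, or not, as in a $d+is$ state. For a fully
gapped layer the winding number fixes the Chern number of the quasiparticle
bands~\cite{Volovik,Read}. One would therefore like to follow the phase from
point to point, in the bulk, and with its sign.

Flatt\'e, Quinlan and Scalapino~\cite{FQS} showed how to obtain part of this
information. Extending a method for the gap magnitude~\cite{Flatte}, they
found that a phonon linewidth jumps at the threshold for producing two
quasiparticles. For equal gaps at low temperature the jump, divided by the
normal-state width, is
\begin{equation}
\frac{\Delta\gamma}{\gamma_N}=\frac{\pi}{2}\cos^2\frac{\Delta\phi}{2}.
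\label{old}
\end{equation}
Later work treated the full line shape~\cite{Allen,Kee,Weber} and the iron
pnictides~\cite{Maier}, and carried the idea over to electron energy loss and
resonant x-ray scattering~\cite{EELS,Marra}. Wherever the phase enters these
analyses, it enters as $\cos\Delta\phi$. A gap and its complex conjugate then
look alike, and a small imaginary component has no first-order effect.
Equation~(\ref{old}) also requires a phonon which crosses a sharp threshold.

Other probes do sense handedness. The Kerr effect~\cite{Xia}, circular
dichroism~\cite{Midtgaard} and the phonon Hall viscosity~\cite{Barkeshli} are
long-wavelength responses which average over the Fermi surface. Two recent
proposals use tunneling at a surface. One images the phase near an impurity
with a pair of Josephson tips~\cite{Poliakov}. The other~\cite{Kazemikhah}
obtains $\cos\Delta\phi$ between Fermi pockets from spin-resolved spectra,
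finds a signal odd in the phase if spin-orbit coupling or triplet pairing is
present, and reads the handedness from vortex cores. The closest antecedents
of our mechanism are the density-current response of a chiral $p$-wave
superconductor, known at wave vectors small compared with
$k_F$~\cite{Goryo,Lutchyn,Roy}, and the currents induced by defects when the
gap is complex~\cite{Lee,Lin}. Here we show that at wave vectors of order
$k_F$ this response selects two points of the Fermi surface, and that it
appears in the intensity of a phonon. To our knowledge this is the first
proposal for a bulk, angle-resolved probe of the \emph{signed} phase.

We use the geometry and the approximations of Ref.~\cite{FQS}: a
two-dimensional band $\vep_\vk$, a BCS singlet gap
$\Delta_\vk=|\Delta_\vk|e^{i\phi_\vk}$, and a one-loop electronic response.
The normal state has inversion and time-reversal symmetry. Spin-orbit coupling
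is allowed, and $\Delta_\vk$ pairs each Bloch state with its time reverse. A
phonon of wave vector $\vq$ connects Fermi-surface points $\vk$ and
$\vk'=\vk+\vq$, and also $-\vk'$ and $-\vk$. We call these two transitions a
channel, and assume for now that there is only one. Primes denote quantities
at $\vk'$, and $\Delta\phi=\phi_{\vk'}-\phi_\vk$. The gaps at these points are
nonzero, their velocities $\mathbf v$ and $\mathbf v'$ are not collinear, and
no van Hove point lies on the Fermi surface. We set $\hbar=k_B=1$.

Let the neutron transfer a momentum $\vQ$ in the plane of the layers, equal to
$\vq$ up to a reciprocal lattice vector. Let $I_\pm$ be the integrated
intensity of the phonon line for incident spin along $\pm\hat{\mathbf z}$,
normal to the layers. The outgoing spin is not analyzed. The main result of
this Letter is that, to leading order in $\Delta/E_F$,
\begin{equation}
\cA\equiv\frac{I_+-I_-}{I_++I_-}
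=\frac{\gamma_N}{\omega}\,\frac{\re J(\omega)}{\Omega}\,\sin\Delta\phi,
\qquad \re J(\omega)>0 .
\label{main}
\end{equation}
Here $\omega$ is the phonon energy, $\gamma_N$ its electronic half width in
the normal state, and $\Omega$ a real energy fixed by normal-state matrix
elements. The function $J$ depends on the gaps only through their magnitudes.
It is the pair response of a tunnel junction~\cite{AB,Werthamer,LO}: the two
points act as electrodes, the phonon couples them, and the neutron detects the
Josephson current.

To see why polarization is needed, write the scattering length operator as
$N+\boldsymbol\sigma\cdot\mathbf M$, where $\boldsymbol\sigma$ acts on the
neutron and~\cite{Squires}
\begin{equation}
N=\sum_a b_a e^{i\vQ\cdot\mathbf R_a},\qquad
\mathbf M=-r_m\sum_j e^{i\vQ\cdot\mathbf r_j}
\left(\mathbf s_{j\perp}+\frac{i\,\mathbf p_j\times\vQ}{Q^2}\right).
\label{NM}
\end{equation}
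The sums run over nuclei and electrons, the $b_a$ are real, $r_m=5.39$~fm, and
$\mathbf s_\perp$ is the spin transverse to $\vQ$. For eigenstates with
energies $E_i$ and populations $p_i$ define
$S[A,B]=\sum_{i,f}p_i\langle f|A|i\rangle^*\langle f|B|i\rangle
\delta(\omega-E_f+E_i)$. The cross section for polarization $\mathbf P$ is
proportional to~\cite{Blume}
\begin{equation}
S[N,N]+S[M_a,M_a]+P_a\bigl(S[N,M_a]+S[M_a,N]\bigr)
+i\epsilon_{abc}P_aS[M_b,M_c].
\label{cross}
\end{equation}
The product $\Theta$ of inversion and time reversal leaves $N$ unchanged,
reverses $\mathbf M$, and takes the state with gap $\Delta_\vk$ into the state
with gap $\Delta^*_\vk$. Because $\Theta$ is antiunitary, it replaces $S[A,B]$
by $\pm S[B,A]$, the sign being the product of the parities of $A$ and $B$.
The first two terms of Eq.~(\ref{cross}) are thus unchanged and the last two
are reversed. Conjugating the gap is equivalent to reversing $\mathbf P$.

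This is a form of Onsager reciprocity, and it is exact for any interactions.
It shows that phonon line shapes, charge and spin autocorrelations, and
unpolarized cross sections are identical for $\Delta_\vk$ and $\Delta_\vk^*$.
No refinement of Eq.~(\ref{old}) can supply the sign of $\Delta\phi$. It also
shows that $\cA=0$ in the normal state and for every real gap.

We now derive Eq.~(\ref{main}). Let $X=b^\dagger_\vq+b_{-\vq}$ be the
coordinate of a nondegenerate phonon, with its phase chosen so that $X$ is
even under $\Theta$. Its contribution to $N$ is $\sqrt{\cN}FX$, where $\cN$ is
the number of cells and the structure factor $F\neq0$ is real. It couples to
the electrons through $(X^\dagger G+G^\dagger X)/\sqrt{\cN}$. We write
\begin{equation}
G=\sum_\vk c^\dagger_{\vk'}\,g\,c_\vk,\qquad
M_z=\sum_\vk c^\dagger_{\vk'}\,\mu\,c_\vk ,
\end{equation}
where $g$ and $\mu$ depend on $\vk$ and are $2\times2$ matrices in the Kramers
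doublet. Since $G$ is even and $M_z$ is odd under $\Theta$, the trace
$\tr g^\dagger\mu$ is purely imaginary. We define the real numbers
\begin{equation}
|g|^2=\tfrac12\tr g^\dagger g,\qquad
\kappa=\frac{1}{2i}\tr g^\dagger\mu,\qquad
\Omega=-\frac{F|g|^2}{2\kappa},
\label{Omega}
\end{equation}
with $\Omega$ evaluated at the Fermi-surface transition $\vk\to\vk'$.

Let $\chi[A,B]$ be the retarded electronic response corresponding to $S[A,B]$.
The phonon self-energy is $\Pi=\chi[G,G]/\cN$, and we denote the dressed
phonon propagator by $D$. The two nuclear-magnetic correlators are $D$ times a
mixed electronic response, and their sum involves only
\begin{equation}
\Lambda=\frac{\chi[G,M_z]+\chi[M_z,G]}{2\cN}.
\end{equation}
The last term of Eq.~(\ref{cross}) vanishes for $\mathbf P\perp\vQ$, since
$\mathbf M$ is transverse to $\vQ$. The second term does not depend on
$\mathbf P$, and its resonant part is of second order in the small ratio of
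magnetic to nuclear amplitude. The phonon spectrum is therefore proportional
to
\begin{equation}
-\frac{\im\bigl\{[F^2\pm2F\Lambda(\omega)]D(\omega)\bigr\}}{1-e^{-\omega/T}} .
\label{spectrum}
\end{equation}
We assume that the line is narrow on the scale over which $\Lambda$ varies.
Then $\im\Lambda$ multiplies $\re D$, which is odd about the line center, and
integration over the line gives $\cA=2\re\Lambda/F$.

To compute $\Lambda$ we combine $c_\vk$ with the creation operators of the
time-reversed states into a Nambu spinor. The propagator is
\begin{equation}
\mathcal G_\vk=-\frac{K}{\omega_n^2+E^2},\qquad
K=\begin{pmatrix}i\omega_n+\vep&\Delta\\ \Delta^*&i\omega_n-\vep\end{pmatrix},
\qquad E^2=\vep^2+|\Delta|^2 .
\end{equation}
Time reversal takes $G$ into $G^\dagger$ and $M_z$ into $-M_z^\dagger$, so the
vertices are $g\tau_3$ and $\mu\tau_0$. These are the two BCS coherence
classes. For vertices $\hat a$ and $\hat b$ at the bosonic frequency $\nu$,
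\begin{equation}
\chi[A,B]=\frac12\sum_\vk T\sum_n
\Tr\bigl[\hat a^\dagger\,\mathcal G_{\vk'}(i\omega_n')\,\hat b\,
\mathcal G_\vk(i\omega_n)\bigr],\qquad \omega_n'=\omega_n+\nu .
\end{equation}
The Nambu traces are
\begin{align}
\Tr[\tau_3K'K]&=2i\,[\omega_n'\vep+\omega_n\vep'+\im(\Delta'\Delta^*)],
\nonumber\\
\Tr[K'\tau_3K]&=2i\,[\omega_n'\vep+\omega_n\vep'-\im(\Delta'\Delta^*)],
\label{traces}\\
\Tr[\tau_3K'\tau_3K]&=2\,[\vep\vep'-\omega_n\omega_n'-\re(\Delta'\Delta^*)].
\nonumber
\end{align}
The first two are multiplied by the doublet traces $2i\kappa$ and $-2i\kappa$.
In their sum only the gap term survives:
\begin{equation}
\Lambda(z)=-\frac{2}{\cN}\sum_\vk\kappa\,\im(\Delta'\Delta^*)\,L(z).
\label{exact}
\end{equation}
Here $L$ is the continuation, $i\nu\to z$, of
$T\sum_n[(\omega_n^2+E^2)(\omega_n'^2+E'^2)]^{-1}$. With $n_F$ the Fermi
function,
\begin{equation}
L(z)=\frac{1}{4EE'}\sum_{s,s'=\pm}ss'\,
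\frac{n_F(sE)-n_F(s'E')}{z+sE-s'E'} .
\label{L}
\end{equation}

The sum in Eq.~(\ref{exact}) is dominated by the two transitions of the
channel. The factor $\im(\Delta'\Delta^*)$ has opposite signs for them, so it
would cancel in a response with two vertices of the same class. Here $\kappa$
also changes sign, because $M_z$ is odd under time reversal, and the two
transitions add. Near each we use $\vep$ and $\vep'$ as coordinates. The
Jacobian is $\rho=A_c/(4\pi^2|\mathbf v\times\mathbf v'|)$, where $A_c$ is the
cell area. Holding $\rho$, $\kappa$ and the gaps fixed, and using
$\int d\vep\,(\omega_n^2+E^2)^{-1}=\pi(\omega_n^2+|\Delta|^2)^{-1/2}$, we find
\begin{gather}
\Lambda=-4\pi\rho\,\kappa\,J\sin\Delta\phi,\label{Lambda}\\
J(i\nu)=\pi T\sum_n f(i\omega_n)f'(i\omega_n'),\qquad
f(z)=\frac{|\Delta|}{\sqrt{|\Delta|^2-z^2}} .\label{J}
\end{gather}
The same integration gives the normal-state half width
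$\gamma_N=4\pi\rho|g|^2\omega$. Together with Eq.~(\ref{Omega}) and
$\cA=2\re\Lambda/F$, this is the equality in Eq.~(\ref{main}).

The error of this step can be bounded. Keep the band and the smooth vertices
fixed, and measure energy in units of $E_F$. Let $\Delta_\vk$ be $\eta$ times
a fixed smooth function, with $T$ and $|z|$ at most of order $\eta$, and with
$\im z$ a fixed fraction of $\eta$. The last condition amounts to averaging
over a narrow Lorentzian, and the fraction may be as small as we like. With $c$
denoting constants independent of $\eta$,
\begin{equation}
|L|\le\frac{c}{EE'(E+E'+\eta)} .
\label{bound}
\end{equation}
For $E+E'$ of order $\eta$ or less this holds because every denominator in
Eq.~(\ref{L}) is at least $\im z$ in modulus. For $E+E'\gg\eta$ each term has
either a denominator of order $E+E'$ or exponentially small Fermi factors.
Where $E$ and $E'$ exceed a fixed multiple of $\eta$, the same argument bounds
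$\eta\,\partial L/\partial E$ and $\eta\,\partial L/\partial E'$ by the right
side of Eq.~(\ref{bound}).

Now consider a fixed neighborhood of either transition. At distance
$r=(\vep^2+\vep'^2)^{1/2}$ from it, $\rho$ and $\kappa$ change by $O(r)$ and
the gaps by $O(\eta r)$. Since $r\le E+E'$, freezing them changes the
integrand by at most $c\eta^2/(EE')$, whose integral is $O(\eta^2\ln^2\eta)$.
Outside the neighborhoods one of $E$, $E'$ is of order unity. The integrand is
then at most $c\eta(|\Delta|/E+|\Delta'|/E')$, which contributes
$O(\eta^2|\ln\eta|)$ even if the gap has nodes there. Extending the frozen
integral to the whole $(\vep,\vep')$ plane costs the same amount. Thus
Eq.~(\ref{Lambda}), which is of order $\eta$, has an error
$O(\eta^2\ln^2\eta)$.

It remains to prove that $\re J>0$. Insert
$f(z)=\int dy\,\im f(y)/[\pi(y-z)]$ in Eq.~(\ref{J}), where $f(y)$ is the
retarded value on the real axis. Performing the frequency sum and continuing
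to real $\omega$ gives the form familiar from junction
theory~\cite{Werthamer,LO},
\begin{equation}
\re J(\omega)=\frac12\int dy\,\tanh\frac{y}{2T}
\bigl[\im f(y)\,\re f'(y+\omega)+\im f'(y)\,\re f(y-\omega)\bigr].
\label{positive}
\end{equation}
Now $\re f\ge0$, and $\im f(y)$ has the sign of $y$, so the integrand is
nowhere negative. If $|\Delta'|\ge|\Delta|$, the first term is strictly
positive for $y$ just above $-\omega-|\Delta'|$. Otherwise the second term is
strictly positive for $y$ just below $\omega+|\Delta|$. Hence $\re J>0$ for
every $\omega>0$ and every $T<T_c$.

The sign survives quasiparticle damping. Let a self-energy replace $y$ in the
propagators by $\tilde y_\vk(y)$, with $\im\tilde y>0$ and $\re\tilde y$ of the
same sign as $y$. An example is $\tilde y=y+i\Gamma_\vk$, with $\Gamma_\vk$
small compared with $E_F$ but of any size compared with the gap. The
cancellation in Eq.~(\ref{traces}) is unaffected, and
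Eqs.~(\ref{Lambda}) and (\ref{positive}) hold with
$f=|\Delta|/(|\Delta|^2-\tilde y^2)^{1/2}$. The argument of the square root has
imaginary part $-2\re\tilde y\,\im\tilde y$. Its principal root therefore gives
$\re f>0$ and $\sgn\im f=\sgn y$, as before. Damping which erases the
discontinuity in Eq.~(\ref{old}) leaves intact the rule
\begin{equation}
s(\vk,\vk')\equiv\sgn\sin(\phi_{\vk'}-\phi_\vk)=\sgn(\Omega\cA).
\label{sign}
\end{equation}

These signs alone determine the winding number $W$ of a nodeless gap on a
closed Fermi curve. If they all vanish, the phase is constant and $W=0$.
Otherwise choose reference points with $s(\vk_1,\vk_2)=+1$, so that
$\beta=\phi_{\vk_2}-\phi_{\vk_1}$ can be taken between $0$ and $\pi$. For a
third point $\mathbf p$, the pair
$(a,b)=(s(\vk_1,\mathbf p),s(\vk_2,\mathbf p))$ takes the values
$(+,-)$, $(+,+)$, $(-,+)$, $(-,-)$ as $\phi_{\mathbf p}-\phi_{\vk_1}$ passes
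through the four sectors bounded by $0$, $\beta$, $\pi$, $\pi+\beta$ and
$2\pi$. Take points $\mathbf p_j$ in counterclockwise order around the curve,
none on a sector boundary, such that the phase varies by less than
$\min(\beta,\pi-\beta)$ between neighbors. Each step then stays in its sector
or enters an adjacent one. The quantity $a_jb_{j+1}-b_ja_{j+1}$ is $0$ in the
first case, $+2$ for a forward step and $-2$ for a backward step. One full turn
of the phase makes four net forward steps, so the cyclic sum gives
\begin{equation}
W=\frac18\sum_j\bigl(a_jb_{j+1}-b_ja_{j+1}\bigr).
\label{winding}
\end{equation}
No linewidth, gap magnitude or coupling strength enters, and the phonons may
have different energies. Inversion symmetry halves the work. For a gap
$e^{\pm2i\theta}$ and $\beta=\pi/2$, five points $\mathbf p_j$ on half of the
curve suffice. This is eleven intensity comparisons, including the one for
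$s(\vk_1,\vk_2)$.

The full value of $\Delta\phi$ can be obtained from a single phonon. We return
to undamped quasiparticles. The third trace in Eq.~(\ref{traces}), integrated
over $\vep$ and $\vep'$, gives the change of the self-energy from its
normal-state value,
\begin{equation}
\delta\Pi(i\nu)=4\pi\rho|g|^2\,\pi T\sum_n\left[\sgn(\omega_n\omega_n')
-\frac{\omega_n\omega_n'+\re(\Delta'\Delta^*)}
{\sqrt{(\omega_n^2+|\Delta|^2)(\omega_n'^2+|\Delta'|^2)}}\right].
\label{Pi}
\end{equation}
Its phase-dependent part is $-4\pi\rho|g|^2J\cos\Delta\phi$, with the same $J$
as in Eq.~(\ref{Lambda}). For equal gaps at $T=0$, $J$ is $|\Delta|$ times the
complete elliptic integral of the first kind with modulus $\omega/2|\Delta|$.
Its imaginary part jumps by $\pi|\Delta|/2$ at threshold, which reproduces the
term $(\pi/4)\cos\Delta\phi$ of Eq.~(\ref{old}).

Just below $T_c$ both gaps are small compared with $\omega$ and $T$, and we
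expand Eq.~(\ref{Pi}) to second order in them. With $\psi$ and $\psi_1$ the
digamma and trigamma functions and $\zeta=\frac12+\nu/2\pi T$, the sums needed
for $\nu>0$ are
\begin{equation}
\pi T\sum_n\frac{\sgn(\omega_n\omega_n')}{2\omega_n^2}
=\frac{\psi_1(\zeta)}{4\pi T},\qquad
\pi T\sum_n\frac{1}{|\omega_n\omega_n'|}
=\frac{2[\psi(\zeta)-\psi(\frac12)]}{\nu}.
\end{equation}
On the real axis $\zeta=\frac12-ix$ with $x=\omega/2\pi T$, and
$\psi(\zeta)-\psi(\frac12)=u-iw$, where
\begin{equation}
u(x)=\sum_{n\ge0}\frac{x^2}{(n+\frac12)[(n+\frac12)^2+x^2]},\qquad
w(x)=\frac{\pi}{2}\tanh\pi x .
\end{equation}
Denoting $d/dx$ by a dot, we have $\psi_1(\zeta)=\dot w+i\dot u$. The changes
$\delta\omega$ and $\delta\gamma$ of the frequency and half width, and the
asymmetry, are then
\begin{align}
\delta\omega-i\,\delta\gamma&=\frac{\gamma_N}{\omega}\left[
\frac{\dot w+i\dot u}{4\pi T}\bigl(|\Delta|^2+|\Delta'|^2\bigr)
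-\frac{2(w+iu)}{\omega}\re(\Delta'\Delta^*)\right],\label{shift}\\
\Omega\cA&=\frac{2\gamma_Nw}{\omega^2}\im(\Delta'\Delta^*).
\end{align}
The gap magnitudes drop out of the combination
$\dot u\,\delta\omega+\dot w\,\delta\gamma$, and we obtain
\begin{equation}
\Delta_{\vk'}\Delta_\vk^*=\frac{\omega^2}{2\gamma_N}\left[
-\frac{\dot u\,\delta\omega+\dot w\,\delta\gamma}{\dot uw-u\dot w}
+i\,\frac{\Omega\cA}{w}\right].
\label{invert}
\end{equation}
The denominator $\dot uw-u\dot w$ is positive for every $x>0$. Indeed, the
$n$th term of $u$ has logarithmic derivative
$2(n+\frac12)^2/[(n+\frac12)^2+x^2]$ with respect to $\ln x$, and this is
smallest for $n=0$. Therefore
\begin{equation}
\frac{x\dot u}{u}\ge\frac{2}{1+4x^2}>\frac{1}{1+2\pi^2x^2/3}
\ge\frac{2\pi x}{\sinh2\pi x}=\frac{x\dot w}{w}.
\end{equation}
The argument of the bracket in Eq.~(\ref{invert}) is thus $\Delta\phi$ itself,
on the whole circle, for a phonon of any energy. All three measured quantities
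are linear in $T_c-T$, so their changes of slope at $T_c$ may be used, and
smooth anharmonic contributions drop out. Even $|\Omega|$ can be avoided.
Equation~(\ref{shift}) also yields $|\Delta|^2+|\Delta'|^2$, so three phonons
joining three points give each magnitude and each cosine.
Equation~(\ref{sign}) then supplies the signs.

We illustrate these results with a parabolic band of mass $m^*$, holding $Z$
electrons per cell, and a longitudinal acoustic phonon with $\vQ=\vq$. Let $b$
now be the total nuclear scattering length of a cell. Charge neutrality ties
the electron density to the ion density and gives $g=-E_FF/b$. The orbital term
of Eq.~(\ref{NM}), with $\mathbf p$ equal to the free-electron mass $m$ times
the band velocity, gives
\begin{equation}
\kappa=g\,r_m\frac{m}{m^*}\frac{(\vq\times\vk)_z}{q^2}.
\end{equation}
Let $\theta$ be the polar angle of $\vk$, and label the channel so that
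$\vartheta=\theta'-\theta$ lies between $0$ and $\pi$. Then
$q=2k_F\sin(\vartheta/2)$, $(\vq\times\vk)_z=-k_F^2\sin\vartheta$ and
$\rho=Z/(8\pi E_F^2\sin\vartheta)$. Equation~(\ref{main}) becomes
\begin{equation}
\cA=-Z\,\frac{r_m}{b}\,\frac{m}{m^*}\,\frac{k_F^2}{q^2}\,
\frac{\re J}{E_F}\,\sin\Delta\phi .
\label{jellium}
\end{equation}
Four kinds of gap behave as follows.

{\it i. real.} The isotropic, anisotropic $s$-wave and $d_{x^2-y^2}$ gaps of
Ref.~\cite{FQS} all give $\cA=0$. The asymmetry is a null test for a complex
gap.

{\it ii. chiral $d$-wave.}
\begin{equation}
\Delta_\vk=\Delta_0e^{i\ell\theta},\qquad \ell=\pm2,\qquad
\sin\Delta\phi=\sin\ell\vartheta .
\end{equation}
The two values of $\ell$ have identical linewidths and opposite asymmetries.
The asymmetry is independent of the direction of $\vq$ and reverses at
$q=\sqrt2k_F$.

{\it iii. $d+id'$.}
\begin{equation}
\Delta_\vk=\Delta_0(\cos2\theta+i\alpha\sin2\theta),\qquad
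\im(\Delta'\Delta^*)=\alpha\Delta_0^2\sin2\vartheta .
\end{equation}
Away from the $d_{x^2-y^2}$ nodes the asymmetry is of first order in a small
admixture $\alpha$, whereas every unpolarized spectrum is even in $\alpha$. The
winding number is $2\sgn\alpha$.

{\it iv. $d+is$.}
\begin{equation}
\Delta_\vk=\Delta_0(\cos2\theta+i\alpha),\qquad
\im(\Delta'\Delta^*)=-2\alpha\Delta_0^2\sin2\theta_\vq\sin\vartheta ,
\end{equation}
where $\theta_\vq$ is the direction of $\vq$. With rescaled parameters this gap
has exactly the same magnitude as {\it (iii)}. Its asymmetry, however, has four
lobes of alternating sign and no reversal with $q$, and $W=0$.

Case {\it (ii)} provides a check on signs and factors. For $q\to0$ at $z=T=0$
we must use Eq.~(\ref{exact}), with $L=1/4E^3$ and
$\im(\Delta'\Delta^*)=\ell\Delta_0^2(\vk\times\vq)_z/k_F^2$. The density of
states per spin is $Z/2E_F$, and the sum gives
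$2\Lambda/F=-Z\ell(r_m/2b)(m/m^*)$. This is the value obtained if each
displaced electron carries orbital angular momentum $\ell/2$, as is known for
chiral superfluids at long wavelength~\cite{Mermin}.

For an estimate of the signal take $Z=1$, $b=20$~fm, $m^*=2m$,
$\Delta_0/E_F=0.03$ and $\vartheta=\pi/4$ in case {\it (ii)}. Well below
threshold at low temperature $J=\pi\Delta_0/2$, and Eq.~(\ref{jellium}) gives
$|\cA|\approx1\%$. With a fully polarized beam and no background, about $10^5$
counts fix its sign at three standard deviations. Spin-dependent phonon
intensities have been measured in ferromagnets~\cite{Steinsvoll}. The signal
scales with $\Delta_0/E_F$, and far above threshold it falls as
$\re J\simeq\pi|\Delta\Delta'|/\omega$. The method therefore suits low-energy
phonons in materials with small Fermi energies. For
$\Delta_0/E_F\sim10^{-4}$ it is not practical.

Several complications remain. Unlike Eq.~(\ref{old}), Eq.~(\ref{sign}) needs
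input from a normal-state calculation, namely the sign of $\Omega$ for each
phonon. The domains $\Delta_\vk$ and $\Delta_\vk^*$ contribute with opposite
signs, so the sample must be trained. An incomplete imbalance rescales all the
asymmetries by one factor, and Eq.~(\ref{winding}) then gives the winding
number of the majority domain. Reversing the training also separates the signal
from effects of the guide field and of neutron spin-orbit scattering, which we
have omitted. If Umklapp processes or several sheets open more than one
channel, Eq.~(\ref{main}) is summed over channels. Measuring the same phonon in
several Brillouin zones changes only the $\Omega$'s, and separates the channels
whenever the resulting linear system is nonsingular. Finally, we have neglected
vertex corrections and fluctuations of the gap, as did Ref.~\cite{FQS}. They
cannot alter the symmetry statement following Eq.~(\ref{cross}), but they could
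modify Eq.~(\ref{main}) if a collective mode lies near the phonon.

Reversing the neutron spin thus supplies the part of the relative gap phase
which linewidths cannot contain. The signs of a few phonon intensity
differences give the winding number of the gap in the bulk, and one phonon near
$T_c$ gives the signed phase between two points of the Fermi surface.

\begin{thebibliography}{99}
\bibitem{Kallin} C. Kallin and J. Berlinsky, Rep. Prog. Phys. {\bf 79}, 054502 (2016).
\bibitem{Grinenko} V. Grinenko {\it et al.}, Nat. Phys. {\bf 16}, 789 (2020).
\bibitem{Volovik} G. E. Volovik, Sov. Phys. JETP {\bf 67}, 1804 (1988).
\bibitem{Read} N. Read and D. Green, Phys. Rev. B {\bf 61}, 10267 (2000).
\bibitem{FQS} M. E. Flatt\'e, S. Quinlan, and D. J. Scalapino, Phys. Rev. B {\bf 48}, 10626 (1993); arXiv:cond-mat/9303027.
\bibitem{Flatte} M. E. Flatt\'e, Phys. Rev. Lett. {\bf 70}, 658 (1993).
\bibitem{Allen} P. B. Allen, V. N. Kostur, N. Takesue, and G. Shirane, Phys. Rev. B {\bf 56}, 5552 (1997).
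\bibitem{Kee} H.-Y. Kee and C. M. Varma, Phys. Rev. Lett. {\bf 79}, 4250 (1997).
\bibitem{Weber} F. Weber {\it et al.}, Phys. Rev. Lett. {\bf 101}, 237002 (2008).
\bibitem{Maier} T. A. Maier, S. Graser, P. J. Hirschfeld, and D. J. Scalapino, arXiv:1103.0688.
\bibitem{EELS} M. E. Flatt\'e, arXiv:cond-mat/9406002.
\bibitem{Marra} P. Marra, S. Sykora, K. Wohlfeld, and J. van den Brink, Phys. Rev. Lett. {\bf 110}, 117005 (2013).
\bibitem{Xia} J. Xia, Y. Maeno, P. T. Beyersdorf, M. M. Fejer, and A. Kapitulnik, Phys. Rev. Lett. {\bf 97}, 167002 (2006).
\bibitem{Midtgaard} J. M. Midtgaard, Z. Wu, N. Goldman, and G. M. Bruun, arXiv:2003.11610.
\bibitem{Barkeshli} M. Barkeshli, S. B. Chung, and X.-L. Qi, Phys. Rev. B {\bf 85}, 245107 (2012).
\bibitem{Poliakov} V. Poliakov and A. Panigrahi, arXiv:2609.38174.
\bibitem{Kazemikhah} P. Kazemikhah {\it et al.}, arXiv:2612.09043. Terms in $\im(\Delta'\Delta^*)$ like those of Eq.~(\ref{traces}) appear in their first-order interference maps, where they cancel between the two related transitions.
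\bibitem{Goryo} J. Goryo and K. Ishikawa, Phys. Lett. A {\bf 260}, 294 (1999).
\bibitem{Lutchyn} R. M. Lutchyn, P. Nagornykh, and V. M. Yakovenko, Phys. Rev. B {\bf 77}, 144516 (2008).
\bibitem{Roy} R. Roy and C. Kallin, Phys. Rev. B {\bf 77}, 174513 (2008).
\bibitem{Lee} W.-C. Lee, S.-C. Zhang, and C. Wu, Phys. Rev. Lett. {\bf 102}, 217002 (2009).
\bibitem{Lin} S.-Z. Lin, S. Maiti, and A. Chubukov, Phys. Rev. B {\bf 94}, 064519 (2016).
\bibitem{AB} V. Ambegaokar and A. Baratoff, Phys. Rev. Lett. {\bf 10}, 486 (1963).
\bibitem{Werthamer} N. R. Werthamer, Phys. Rev. {\bf 147}, 255 (1966).
\bibitem{LO} A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP {\bf 24}, 1035 (1967).
\bibitem{Squires} G. L. Squires, {\it Introduction to the Theory of Thermal Neutron Scattering} (Cambridge University Press, Cambridge, 1978).
\bibitem{Blume} M. Blume, Phys. Rev. {\bf 130}, 1670 (1963); S. V. Maleev, V. G. Bar'yakhtar, and R. A. Suris, Sov. Phys. Solid State {\bf 4}, 2533 (1963).
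\bibitem{Mermin} N. D. Mermin and P. Muzikar, Phys. Rev. B {\bf 21}, 980 (1980).
\bibitem{Steinsvoll} O. Steinsvoll, R. M. Moon, W. C. Koehler, and C. G. Windsor, Phys. Rev. B {\bf 24}, 4031 (1981).
\end{thebibliography}

\end{document}
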